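\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of Nuttall's theorem]{A short proof of Nuttall's theorem with analytic weights on algebraic S-contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the Cauchy integral, over an algebraic S-contour, of a non-vanishing analytic weight divided by the square root attached to the contour. Yattselev found the strong asymptotics of the diagonal Pad\'e approximants to $f$ by means of theta functions and matrix Riemann-Hilbert analysis. We derive these asymptotics from Cauchy's formula, the maximum principle, and Harnack's inequality, all applied in the plane. The proof gives an explicit geometric rate and also covers a neighborhood of the contour. We restore a power of the capacity that is missing from the original statement.
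\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f$ be holomorphic near the point at infinity. For every $n$, linear algebra provides polynomials $P_n$ and $Q_n\not\equiv0$ of degree at most $n$ such that
\begin{equation}
\label{linsys}
R_n(z):=(Q_nf-P_n)(z)=O\big(z^{-n-1}\big) \quad \text{as} \quad z\to\infty.
\end{equation}
We take $Q_n$ monic and of the least possible degree. The quotient $[n/n]_f:=P_n/Q_n$ is the $n$-th \emph{diagonal Pad\'e approximant} to $f$.

For an algebraic function with branch points, Stahl \cite{St86,St97} proved that the approximants converge in capacity off the system of cuts that has the least logarithmic capacity among those making $f$ single-valued. The following class of sets is modeled on these systems.

\begin{definition}
\label{def:S}
Let $\Delta\subset\C$ be a compact set made of finitely many disjoint open analytic arcs $\Delta_j$ and the finite set $E$ of their endpoints, with either one arc or at least three arcs ending at each point of $E$. Suppose that $D:=\overline\C\setminus\Delta$ is connected, and let $g_\Delta$ be its Green's function with pole at infinity. We call $\Delta$ an algebraic S-contour if the two one-sided normal derivatives of $g_\Delta$ agree:
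\begin{equation}
\label{S}
\frac{\partial g_\Delta}{\partial\boldsymbol n^+}=\frac{\partial g_\Delta}{\partial\boldsymbol n^-} \quad \text{on} \quad \bigcup\Delta_j.
\end{equation}
\end{definition}

Let $E_\Delta$ consist of the points of $E$ at which an odd number of arcs end. Each component of $\Delta$ is a tree. It contains an even number of points of $E_\Delta$, and deleting one of its arcs leaves an odd number of them on either side. Hence $|E_\Delta|=2g+2$ for an integer $g\geq0$, and
\[
w^2(z)=\prod_{e\in E_\Delta}(z-e), \qquad \lim_{z\to\infty}z^{-g-1}w(z)=1,
\]
defines a function $w$ holomorphic in $\C\setminus\Delta$ whose traces satisfy $w^+=-w^-$ on every arc. We study the approximants to
\begin{equation}
\label{f_rho}
f_\rho(z):=\frac1{2\pi\ic}\int_\Delta\frac{(\rho/w^+)(t)}{t-z}\,\dd t, \qquad z\in D,
\end{equation}
where $\rho$ is holomorphic and non-vanishing in a neighborhood of $\Delta$, which need not be connected.

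Nuttall \cite{Nut84} predicted the strong asymptotics of $[n/n]_{f_\rho}$, following his work with Singh \cite{NutS77} on polynomial weights, and proved them for an interval \cite{Nut90} using a singular integral equation. Suetin \cite{Suet00} carried this method over to disjoint arcs, and Baratchart and Yattselev \cite{BY13} to three arcs with a common endpoint. For an interval, the scalar and the matrix approaches are compared by Aptekarev and Van Assche \cite{ApVA04}. Arbitrary algebraic S-contours with analytic weights were treated by Yattselev \cite{Y15}. Related results allow singular weights on generic contours \cite{AY15}, or smooth weights and multipoint interpolation \cite{Y18}. In \cite{Y15} the leading terms are built from theta functions, their size is controlled by studying the limit points of the solutions of a Jacobi inversion problem, and the error is estimated by the small norm theory of matrix Riemann-Hilbert problems.

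This note proves the main theorem of \cite{Y15} without these tools. We expand the pair $(Q_n,wR_n)$ in two consecutive solutions of a scalar boundary value problem and write the coefficients by Cauchy's formula. This gives a linear inequality for the maximum of $|wR_n|$ on $\Delta$. To solve it one needs only a bound for the two solutions on $\Delta$, and that bound follows from Harnack's inequality. The points of $E$ need no local analysis, and no result of \cite{Y15} is used in the proofs. One normalizing factor in the statement given in \cite{Y15} has to be corrected, as we explain after Theorem~\ref{thm:main}.

Several of the ideas are borrowed. The boundary value problem is Nuttall's. Formulae \eqref{cauchy} below are a form of his integral equation with a deformed contour \cite{Nut90,Suet00}, and they correspond to the first row of the final Riemann-Hilbert problem in \cite{Y15}. Dividing out zeros by Green's functions is a standard device in Widom's theory \cite{Wid69}. Suetin \cite{Suet22,Suet24} used the maximum principle on a Riemann surface to obtain short proofs of $n$-th root asymptotics, and Kuijlaars and Mo \cite{KM11} avoided theta functions, by other means, for real intervals. Our contribution is the estimate of Lemma~\ref{lem:size} and the resulting reduction of the theorem to inequality \eqref{key}.

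Section~\ref{sec:bvp} introduces the boundary value problem and estimates its solutions. The theorem is stated and proved in Section~\ref{sec:main}.

\section{Boundary Value Problem}
\label{sec:bvp}

\subsection{Green's Function}
Write $c:=\cp(\Delta)$ for the logarithmic capacity of $\Delta$, so that $g_\Delta(z)=\log|z|-\log c+o(1)$ at infinity. Since no component of $\Delta$ is a point, $g_\Delta$ extends continuously by zero to $\Delta$. For $r>0$ put
\[
\Omega_r:=\{z:g_\Delta(z)<r\} \quad \text{and} \quad \Gamma_r:=\{z:g_\Delta(z)=r\}.
\]
Fix a non-critical value $s>0$ of $g_\Delta$ such that $\rho$ is holomorphic and non-vanishing on $\overline{\Omega_s}$. (Holomorphic on a set means holomorphic in a neighborhood of it.) Then $\Gamma:=\Gamma_s$ consists of finitely many smooth Jordan curves, which we orient counterclockwise, and $\Omega:=\Omega_s$ is the disjoint union of their interiors. Set
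\[
\lambda:=\max_{\overline\Omega}\big|\log|\rho|\big| \quad \text{and} \quad \|F\|:=\limsup_{D\ni z\to\Delta}|F(z)|.
\]
If $F$ is holomorphic in $\C\setminus\Delta$ and $F(z)=O(z^m)$ at infinity, $m\in\Z$, then the maximum principle for $\log|F|-mg_\Delta$ gives the Bernstein-Walsh inequality
\begin{equation}
\label{BW}
|F|\leq\|F\|e^{mg_\Delta} \quad \text{in} \quad \C\setminus\Delta.
\end{equation}

\subsection{Matched Pairs}
A pair $(F,F^*)$ of functions holomorphic on $\overline\Omega\setminus\Delta$ is called \emph{matched} if both functions are bounded and their traces on the arcs are continuous and satisfy
\begin{equation}
\label{jump}
(F^*)^\pm=\rho F^\mp \quad \text{on} \quad \bigcup\Delta_j.
\end{equation}
Equivalently,
\begin{equation}
\label{ab}
\rho F=a+wb \quad \text{and} \quad F^*=a-wb \quad \text{with $a,b$ holomorphic on $\overline\Omega$.}
\end{equation}
Indeed, \eqref{jump} says that $a=(\rho F+F^*)/2$ and $b=(\rho F-F^*)/(2w)$ have no jump across the arcs. Their singularities at the points $e\in E$ are then isolated and $O(|z-e|^{-1/2})$, hence removable. The converse is clear.

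We denote a pair by its first entry. For any two pairs put
\[
[F,H]:=\frac{FH^*-F^*H}w.
\]
If $F$ and $H$ are matched, and $a_1,b_1$ correspond to $H$ in \eqref{ab}, then
\begin{equation}
\label{wronskian}
FF^*=\frac{a^2-w^2b^2}\rho \quad \text{and} \quad [F,H]=\frac{2(a_1b-ab_1)}\rho \quad \text{are holomorphic on $\overline\Omega$.}
\end{equation}
Also, $\|F^*\|=\|\rho F\|$ by \eqref{ab}, because $w$ changes sign across every arc. Thus
\begin{equation}
\label{norms}
e^{-\lambda}\|F\|\leq\|F^*\|\leq e^\lambda\|F\|.
\end{equation}

\subsection{The Functions $\Psi_n$}
For $n\in\Z$, let $\LL_n$ be the space of matched pairs that are holomorphic in $\C\setminus\Delta$ and satisfy
\[
F(z)=O\big(z^n\big) \quad \text{and} \quad F^*(z)=O\big(z^{g-n}\big) \quad \text{as} \quad z\to\infty.
\]
By \eqref{BW} and \eqref{norms}, neither entry of a non-zero $F\in\LL_n$ vanishes identically. So, by \eqref{wronskian} and Liouville's theorem, $FF^*$ is a non-zero polynomial of degree at most $g$. In particular, $F$ and $F^*$ have at most $g$ zeros in $\C\setminus\Delta$. In the same way,
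\begin{equation}
\label{liouville}
[F,H] \quad \text{is entire and} \quad O\big(z^{|n-k|-1}\big) \quad \text{for} \quad F\in\LL_n,\ H\in\LL_k.
\end{equation}

\begin{definition}
\label{def:N}
For $\varepsilon>0$, let $\N_\varepsilon$ be the set of $n\in\N$ for which there are $\Psi_n\in\LL_n$ and $\Psi_{n-1}\in\LL_{n-1}$ such that $z^{-n}\Psi_n(z)$ and $z^{n-1-g}\Psi_{n-1}^*(z)$ have no zeros in $\{z\in D:|z|>1/\varepsilon\}$, the point at infinity included. The values of these two functions at infinity are denoted by $1/\gamma_n$ and $1/\gamma_n^*$, respectively.
\end{definition}

For $n\in\N_\varepsilon$ we abbreviate
\[
(A,A^*):=\gamma_n\big(\Psi_n,\Psi_n^*\big) \quad \text{and} \quad (B,B^*):=\gamma_n^*\big(\Psi_{n-1},\Psi_{n-1}^*\big).
\]
The entire function $[A,B]$ tends to $1$ at infinity, so $[A,B]\equiv1$. By Cramer's rule, every pair of functions, matched or not, can be written as
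\begin{equation}
\label{cramer}
(F,F^*)=[F,B]\,(A,A^*)+[A,F]\,(B,B^*).
\end{equation}
Together with \eqref{liouville}, this shows that $A$ spans $\LL_n$ and $B$ spans $\LL_{n-1}$. Hence $A$ and $B$ do not depend on any choices.

The function called $\Psi_n$ in \cite{Y15} lives on a two-sheeted surface. Its restrictions to the sheets form a non-zero element of $\LL_n$, and its zeros form the divisor called $\mathcal D_n$ there. Thus every index admitted in \cite[Definition~3]{Y15} is admitted by Definition~\ref{def:N}, and $\gamma_n\Psi_n$, $\gamma_n^*\Psi_{n-1}$ mean the same in both papers.

\subsection{The Main Estimate}
The next lemma is the only step of the proof that uses the symmetry property \eqref{S}.

\begin{lemma}
\label{lem:size}
There is a constant $C_0$, depending only on $\Delta$, $s$, and $\lambda$, with the following property. Let $n\in\Z$, let $F\in\LL_n$ satisfy $z^{-n}F(z)\to1$ at infinity, and let $z_1,\ldots,z_k$ be the zeros of $F$ in $\C\setminus\Delta$, listed with multiplicity. Then
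\[
0\leq\log\frac{\|F\|}{c^n}-\sum_{i=1}^kg_\Delta(z_i)\leq C_0.
\]
\end{lemma}

\begin{proof}
We first find a point of $\Gamma$ at which $F$ is large. Put $m:=n-g-1$ and
\[
\sigma:=\max\big\{\log|\rho F|-mg_\Delta,\ \log|F^*|+mg_\Delta\big\} \quad \text{on} \quad \overline\Omega\setminus\Delta.
\]
Near a point of an arc $\Delta_j$, let $\hat w$ and $\hat g$ be equal to $w$ and $g_\Delta$ on one side of the arc and to $-w$ and $-g_\Delta$ on the other. Then $\hat w$ is holomorphic across the arc. By \eqref{S}, $\hat g$ is continuously differentiable across the arc and therefore harmonic. Changing both signs only interchanges the two terms in $\sigma$, so by \eqref{ab} we have, on both sides,
\[
\sigma=\max\big\{\log|a+\hat wb|-m\hat g,\ \log|a-\hat wb|+m\hat g\big\}.
\]
Thus $\sigma$ extends to a subharmonic function in $\Omega\setminus E$. It is bounded above, so the finite set $E$ can be ignored in the maximum principle \cite[Theorem~3.6.9]{Ransford}. Hence
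\[
\max_\Gamma\sigma\geq\limsup_{z\to\Delta}\sigma(z)\geq\log\|F^*\|.
\]
By \eqref{BW}, the second term in $\sigma$ is at most $\log\|F^*\|-s$ on $\Gamma$. So the first term is at least $\log\|F^*\|$ at some $z_0\in\Gamma$, and \eqref{norms} gives
\begin{equation}
\label{z0}
\log|F(z_0)|\geq\log\|F\|+ms-2\lambda.
\end{equation}

Now let $g_D(\cdot,z_i)$ be the Green's function of $D$ with pole at $z_i$. The function
\[
p:=\log\|F\|+ng_\Delta-\log|F|-\sum_{i=1}^kg_D(\cdot,z_i)
\]
is harmonic in all of $D$, including infinity. Its lower limits on $\Delta$ are non-negative, so $p\geq0$. By \eqref{z0}, $p(z_0)\leq(g+1)s+2\lambda$. Harnack's inequality on the compact subset $\Gamma\cup\{\infty\}$ of the domain $D$ gives $p(\infty)\leq C_1p(z_0)$, with $C_1$ depending only on $D$ and $\Gamma$. Since $g_D(\infty,z_i)=g_\Delta(z_i)$, the number $p(\infty)$ is the quantity to be estimated.
\end{proof}

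Let $n\in\N_\varepsilon$. We apply the lemma to $(A,A^*)$, and also to $(B^*,B)$, which belongs to the space $\LL_{g+1-n}$ for the weight $1/\rho$. In both cases there are at most $g$ zeros, and they lie in the disk $|z|\leq1/\varepsilon$, where $g_\Delta$ is bounded. In view of \eqref{norms}, we obtain
\begin{equation}
\label{AB}
\|A^*\|\asymp c^n \quad \text{and} \quad \|B^*\|\asymp c^{-n}, \qquad n\in\N_\varepsilon,
\end{equation}
where $\asymp$ means that the ratio lies between positive constants independent of $n$.

\subsection{Solvability}
The proof of Theorem~\ref{thm:main} does not depend on this subsection. We include it to show that the theorem is not vacuous. It uses two classical facts about a compact Riemann surface of genus $g$, see \cite{Gunning}. A holomorphic line bundle of degree $d$ has at least $d+1-g$ independent holomorphic sections (Riemann-Roch). The line bundles of a given degree form a compact torus, on which the bundle of a divisor depends continuously on the points of the divisor (Abel-Jacobi).

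\begin{proposition}
\label{prop:exist}
Each space $\LL_n$ is non-zero, and $\N_\varepsilon$ is infinite for all small $\varepsilon$.
\end{proposition}

\begin{proof}
Let $\pi:\RS\to\overline\C$ be the Riemann surface of $w$, which has genus $g$. Let $D^{(0)},D^{(1)}$ be its sheets over $D$, and $z^{(0)},z^{(1)}$ the points over $z\in D$. The open sets $D^{(0)}$ and $D^{(1)}\cup\pi^{-1}(\Omega)$ cover $\RS$, and the transition function $\rho\circ\pi$ defines a line bundle $L$. Its degree is zero, because $\rho$ has a holomorphic logarithm in $\Omega$. By \eqref{ab}, $\LL_n$ is the space of sections of $L_n:=L\big(n\infty^{(0)}+(g-n)\infty^{(1)}\big)$. This bundle has degree $g$, so $\LL_n\neq\{0\}$.

The bundle $M_n:=L_n(-\infty^{(0)})=L_{n-1}(-\infty^{(1)})$ has $\LL_n\cap\LL_{n-1}$ as its space of sections. Suppose that every $M_n$ has a section $F_n\neq0$. Then $[F_n,F_{n+1}]=0$ by \eqref{liouville}. So the ratio $F_n^*/F_n=(F_n^*)^2/(F_nF_n^*)$ does not depend on $n$ and is $O(z^{2g-2n})$ for every $n$, which is impossible. Thus some $M_{n_0}$ has no non-zero section.

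The bundles of degree $g-1$ with a non-zero section form a compact set, namely the image of $\RS^{g-1}$ (empty if $g=0$). Hence there are $\varepsilon>0$ and a neighborhood $W$ of $M_{n_0}$ such that $M(\infty^{(k)}-z^{(k)})$ has no non-zero section when $M\in W$, $1/\varepsilon<|z|\leq\infty$, and $k\in\{0,1\}$. For $M=M_n$, $n\geq1$, this says that $n\in\N_\varepsilon$. Finally, $\{M_n\}$ is an orbit of a translation of a compact torus, so it returns to $W$ for infinitely many $n\geq1$.
\end{proof}

\section{Main Results}
\label{sec:main}

Recall that $c=\cp(\Delta)$ and that $\rho$ is holomorphic and non-vanishing on $\overline{\Omega_s}$.

\begin{theorem}
\label{thm:main}
Let $\Delta$ be an algebraic S-contour, and let $Q_n$ and $R_n$ correspond to $f_\rho$ as in \eqref{linsys}. Fix $\varepsilon>0$ and $0<r<s$. For all large $n\in\N_\varepsilon$, the degree of $Q_n$ is $n$ and
\begin{equation}
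\label{SA}
\left\{
\begin{aligned}
Q_n&=(1+\upsilon_{n1})\,\gamma_n\Psi_n+\upsilon_{n2}\,c^{2n}\gamma_n^*\Psi_{n-1},\\
wR_n&=(1+\upsilon_{n1})\,\gamma_n\Psi_n^*+\upsilon_{n2}\,c^{2n}\gamma_n^*\Psi_{n-1}^*
\end{aligned}
\right.
\end{equation}
outside $\Omega_r$. Here $\upsilon_{n1},\upsilon_{n2}$ are holomorphic in $\overline\C\setminus\Gamma_r$, vanish at infinity, and satisfy
\[
|\upsilon_{nj}|\leq Ce^{-2rn} \quad \text{in} \quad \overline\C
\]
with $C$ independent of $n$. In $\Omega_r\setminus\Delta$, formulae \eqref{SA} hold with $Q_n$ replaced by $Q_n-wR_n/\rho$.
\end{theorem}

Any closed set $K\subset D$ lies outside $\Omega_r$ when $r$ is small. So \eqref{SA} holds on $K$, and $|\upsilon_{nj}|\leq C_\varepsilon^{-n}$ in $\overline\C$ for large $n\in\N_\varepsilon$, with $C_\varepsilon=e^r$. This is the locally uniform statement of \cite[Theorem~5]{Y15}, whose proof also chooses the contour after $K$, except for the factor $c^{2n}$. That factor is absent from the arXiv text, to which we refer. If $c\leq1$, it can be absorbed into $\upsilon_{n2}$, and we recover the formulae exactly as printed.

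If $c>1$, the factor cannot be dropped. Take $\Delta=[-2c,2c]$, $\rho\equiv1$, and $\Phi:=(z+w)/(2c)$. Then
\[
\Psi_n=\Phi^n, \quad \Psi_n^*=\Phi^{-n}, \quad \gamma_n=c^n, \quad Q_n=c^n\big(\Phi^n+\Phi^{-n}\big), \quad wR_n=c^n\Phi^{-n}.
\]
By \eqref{cramer}, the coefficient of $\gamma_n^*\Psi_{n-1}$ in \eqref{SA} must be $-c^{2n}\Phi^{-2n}/w$, and this tends to infinity wherever $1<|\Phi|<c$. The same example shows that the rate $e^{-2rn}$ is attained, so the rate has to depend on $K$.

The discrepancy is only a slip of normalization. The matrix product at the end of the proof in \cite{Y15} has $\gamma_n$, not $\gamma_n^*$, in front of $\Psi_{n-1}$. When $\|\Psi_n\|\asymp\|\Psi_{n-1}\|\asymp1$, that form is equivalent to \eqref{SA}, because \eqref{norms} and \eqref{AB} then give $|\gamma_n|\asymp c^{2n}|\gamma_n^*|$. Formulae \eqref{SA} hold however the $\Psi_n$ are normalized.

We now prove Theorem~\ref{thm:main}. Below, $n\in\N_\varepsilon$, and $C$ stands for constants independent of $n$. Put $T:=wR_n$, so that $T=O(z^{g-n})$ at infinity, and let $q\in\{0,1\}$ be the coefficient of $z^n$ in $Q_n$.

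\subsection{Two Expansions}
Since $w^+=-w^-$, the integral \eqref{f_rho} equals $\frac1{4\pi\ic}\oint\frac{(\rho/w)(t)}{z-t}\,\dd t$, taken counterclockwise along a contour that closely surrounds $\Delta$ and leaves $z$ outside. For $z\in\Omega\setminus\Delta$, moving this contour across $z$ to $\Gamma$ shows that $h:=f_\rho-\rho/(2w)$ extends holomorphically across $\Delta$. Therefore
\[
\rho Q_n-T=\tfrac12\rho Q_n+w(P_n-hQ_n) \quad \text{and} \quad T=\tfrac12\rho Q_n-w(P_n-hQ_n).
\]
By \eqref{ab}, the pair $(Q_n-T/\rho,T)$ is matched. In particular, $\|T\|<\infty$.

Apply \eqref{cramer} to this pair and to $(Q_n,T)$:
\begin{align}
(Q_n,T)&=u\,(A,A^*)+v\,(B,B^*) && \text{in } \C\setminus\Delta, \label{outer}\\
(Q_n-T/\rho,T)&=\tilde u\,(A,A^*)+\tilde v\,(B,B^*) && \text{on } \overline\Omega\setminus\Delta. \label{inner}
\end{align}
The functions $u=(Q_nB^*-TB)/w$ and $v=(TA-Q_nA^*)/w$ are holomorphic in $D$, with $u(\infty)=q$ and $v(\infty)=0$. The functions
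\begin{equation}
\label{link}
\tilde u=u-\frac{TB^*}{\rho w} \quad \text{and} \quad \tilde v=v+\frac{TA^*}{\rho w}
\end{equation}
are holomorphic on $\overline\Omega$ by \eqref{wronskian}. For $z\in\Omega$, the Cauchy integrals over $\Gamma$ of $\tilde u$ and $\tilde v$ reproduce these functions, while those of $u$ and $v$ give their values at infinity. Hence
\begin{equation}
\label{cauchy}
\tilde u(z)=q-\frac1{2\pi\ic}\oint_\Gamma\frac{TB^*}{\rho w}(t)\frac{\dd t}{t-z}, \qquad \tilde v(z)=\frac1{2\pi\ic}\oint_\Gamma\frac{TA^*}{\rho w}(t)\frac{\dd t}{t-z}.
\end{equation}

\subsection{A Bound for the Remainder}
Each of $T$, $A^*$, $B^*$ is $O(z^{g+1-n})$ at infinity. So \eqref{BW} and \eqref{AB} give
\begin{equation}
\label{small}
\left|\frac{TB^*}{\rho w}\right|\leq Ce^{-2xn}c^{-n}\|T\|, \qquad \left|\frac{TA^*}{\rho w}\right|\leq Ce^{-2xn}c^n\|T\| \qquad \text{on } \Gamma_x,
\end{equation}
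for $x\in\{r,s\}$. Using this with $x=s$ in \eqref{cauchy}, we get
\begin{equation}
\label{inside}
|\tilde u-q|\leq Ce^{-2sn}c^{-n}\|T\|, \qquad |\tilde v|\leq Ce^{-2sn}c^n\|T\| \qquad \text{on } \overline{\Omega_r}.
\end{equation}
Now let $z\to\Delta$ in the identity $T=\tilde uA^*+\tilde vB^*$ from \eqref{inner}. By \eqref{inside} and \eqref{AB},
\begin{equation}
\label{key}
\|T\|\leq Cqc^n+Ce^{-2sn}\|T\|.
\end{equation}
For large $n$ the last term is at most $\|T\|/2$, and so $\|T\|\leq Cqc^n$.

If $q$ were $0$, then $T\equiv0$ by \eqref{BW} and $\tilde u\equiv\tilde v\equiv0$ by \eqref{cauchy}. Then \eqref{inner} would give $Q_n\equiv0$, which is false. Hence $q=1$, that is, $Q_n$ has degree $n$, and $\|T\|\leq Cc^n$.

\subsection{Asymptotics}
Define
\[
(\upsilon_{n1},\upsilon_{n2}):=
\begin{cases}
\big(u-1,\ c^{-2n}v\big) & \text{in } \overline\C\setminus\Omega_r,\\
\big(\tilde u-1,\ c^{-2n}\tilde v\big) & \text{in } \Omega_r.
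\end{cases}
\]
These functions are holomorphic off $\Gamma_r$ and vanish at infinity, and \eqref{outer} and \eqref{inner} are the asserted formulae. Since $\|T\|\leq Cc^n$, estimate \eqref{inside} gives $|\upsilon_{nj}|\leq Ce^{-2sn}$ in $\Omega_r$. On $\Gamma_r$, relations \eqref{link}, \eqref{inside}, and \eqref{small} with $x=r$ give $|\upsilon_{nj}|\leq Ce^{-2rn}$. The maximum principle extends this bound to $\overline\C\setminus\Omega_r$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
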